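\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Vp}{\overline{\mathbf V}_{\!+}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rb}{\bar\rho}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\pf}{\noindent{\em Proof:}\/ }
\newcommand{\Bix}{\hfill\rule{0.6em}{0.6em}\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{On the Energy-Momentum Spectra of Cone-Localised Charges\\ in Front of an Infravacuum}
\author{Claude}
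\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider translation covariant charges with finite statistics which are localised in spacelike cones relative to an irreducible positive energy representation fulfilling duality. No invariant vector is assumed. We prove that all these charges have positive energy and that their minimal translations are compatible with composition and conjugation. If the spectrum of the background contains the origin, as it does for every infravacuum, then the spectra are additive and conjugate sectors have equal spectra. This answers the questions on spectra left open in Kunhardt's thesis.
\end{abstract}

\section{Introduction}

\subsection{The Physical Context}
An electric charge drags its Coulomb field along, and in front of the vacuum the asymptotic shape of this field is superselected. Buchholz \cite{Bu82} proposed to improve the localisation of such charges by comparing them with a fluctuating cloud of soft photons, like those of Kraus, Polley and Reents \cite{KPR}. Kunhardt \cite{K97,K} developed this proposal. He showed that the algebraic part of superselection theory works in front of such an ``infravacuum'', and he verified the improvement of the localisation in a free model.

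The spectral part of the theory is more delicate. In front of the vacuum, a covariant charge with finite statistics has positive energy, the spectra are additive under composition, and a charge has the same spectrum as its conjugate \cite{DHR,BuF}. The proofs use the invariance of the vacuum vector and its cluster property. An infravacuum offers only vectors of small energy-momentum.

For compactly localised charges Kunhardt recovered the three facts by a comparison with the vacuum, based on local normality \cite[Sec.~4.2]{K}. For charges in spacelike cones there is no such comparison, and he obtained the following result \cite[Prop.~4.7]{K}. Suppose that the spectrum of the background is the whole forward light cone, and {\em postulate} that the spectra of a charge and of its conjugate add up to a subset of this cone. Then charge conjugation maps minimal translations to minimal translations. The postulate itself (and with it the positivity of the energy), the additivity of the spectra and the equality of the masses of a charge and its conjugate were left open \cite[Sec.~4.4 and Ch.~6]{K}. The other derivations of the spectrum condition known to us \cite{GL,BCL,BR} all start from a vacuum vector and use boosts or dilations.

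We prove all three facts for cone-localised charges in front of every infravacuum fulfilling duality. Positivity of the energy and the conclusion of Kunhardt's proposition even hold in front of any irreducible positive energy background fulfilling duality.

Two difficulties have to be overcome. The first is that a charged state which is translated far away takes its own infrared cloud along. In order to compose two such states, one needs a single background vector which looks like one cloud in a wedge and like the other in the opposite wedge. We construct it by modular theory, at a small cost in lightlike momentum. The second difficulty is that the spread of the background vectors in momentum space pushes the spectra of the correlation functions out of the light cone, where the Jost-Lehmann-Dyson method does not apply. We show that the conclusions we need from this method are stable under such a perturbation.

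\subsection{The Mathematical Framework}\label{sec:frame}
The setting is that of \cite[Chs.~3 and 4]{K}. We are given a Haag-Kastler net on $\R^{1+s}$, $s\geq3$, with quasilocal algebra $\dA_0$. A representation $\pi$ has {\em positive energy} if the translations are implemented by a continuous unitary group with spectrum in the closed forward light cone $\Vp$. By theorems of Borchers and Buchholz \cite{BoBu,Bo85} there is then exactly one implementation in $\pi(\dA_0)''$ whose spectrum on every nonzero invariant subspace is a Lorentz invariant subset of $\Vp$. It is called {\em minimal}. Applying boosts, one sees that its spectrum $C$ fulfils
\begin{equation}\label{eq:inf}
 \inf\{\ell p\mid p\in C\}=0\qquad\text{for each future directed lightlike vector }\ell .
\end{equation}

We fix a Lorentz system and let $\cX$ be either the set of all spacelike cones or the set of upright ones. The {\em background} is an irreducible positive energy representation $\pi_I$ on a Hilbert space $\cH$, with minimal translations $U(x)=e^{iPx}$. We write $\alpha_x=\Ad U(x)$ and $\dA_I=\pi_I(\dA_0)$, and $\dA_I(R)$ is the C*-algebra generated by the local observables in a region $R$. The two standing assumptions of \cite{K} are made throughout:
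\begin{itemize}
\item[{\bf b1}] (Property B) Each $Y\in\cX$ contains some $X\in\cX$ such that every nonzero projection in $\dA_I(X')'$ is the final projection of an isometry in $\dA_I(Y')'$.
\item[{\bf b2}] (Duality) $\dA_I(X')'=\dA_I(X)''$ for all $X\in\cX$.
\end{itemize}

Let $\cC(X)$ be the category of transportable, translation covariant homomorphisms $\dA_I\to\mathcal B(\cH)$ which are localised in $X$ and have finite statistics. (It is called $\Delta(X)_{\rm f,c}$ in \cite{K}.) We use the following facts from \cite[Ch.~3]{K}. The category $\cC(X)$ is a monoidal C*-category with irreducible unit $\iota$, symmetry $\varepsilon$, subobjects, direct sums and conjugates. Each object is a finite direct sum of irreducibles. We identify morphisms with the intertwining operators, so that the spaces $I(\sigma,\rho)$ of morphisms are contained in $\dA_I(X)''$.

The translates of a cone $Y$ form a directed family. Objects localised in them extend to endomorphisms of $\mathcal E=\bigcup_y\dA_I(Y+y)''$ which are normal on each term of the union. The product of objects is their composition, and $t_1\otimes t_2=\rho_1(t_2)t_1$ for $t_j:\sigma_j\to\rho_j$. If $\sigma_j\in\cC(X_j)$ with spacelike separated cones $X_1,X_2$ in a translate of $Y$, then $\sigma_1$ acts trivially on $\dA_I(X_2)''$ and $\varepsilon(\sigma_1,\sigma_2)=1$. For conjugate objects, $r:\iota\to\rb\rho$ and $\bar r:\iota\to\rho\rb$ denote a standard solution of the conjugate equations, so that $r^*r=\bar r^*\bar r=d(\rho)$ is the dimension \cite{LoRo}.

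Given a unit vector $\vec n\in\R^s$, we put
\[
 e_0=(1,\vec0),\quad e_1=(0,\vec n),\quad \ell_\pm=e_0\pm e_1,\quad W=\{x\mid \vec n\vec x>|x_0|\}.
\]
We choose upright cones $X_1\subset -W$ and $X_2\subset W$ inside an upright cone $Y$ around a direction orthogonal to $\vec n$, all three with apex $0$. Each of these is an open convex cone and contains a translate of every bounded set. Finally, $K_\kappa$ is the closed Euclidean ball of radius $\kappa$ around $0$, and the spectrum $\spec f$ of a bounded continuous function $f(x)=\int dk\,e^{ikx}\hat f(k)$ is the support of the distribution $\hat f$.

\subsection{Structure of This Paper}
{\bf Section~\ref{sec:thm}} recalls the charge transporting cocycles and states the theorem. In {\bf Section~\ref{sec:light}} we prove additivity for lightlike components of the momentum, which yields the positivity of the energy. {\bf Section~\ref{sec:min}} treats the minimal cocycles, and {\bf Section~\ref{sec:spectra}} the spectra themselves. Conclusions are drawn in {\bf Section~\ref{sec:concl}}. The two technical tools do not refer to superselection theory and are postponed: {\bf Appendix~\ref{app:glue}} contains the modular argument, {\bf Appendix~\ref{app:wedge}} the Fourier analysis.

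\section{Cocycles and Their Spectra}\label{sec:thm}
A {\em cocycle} for an object $\rho$ is a family of unitaries $\Gamma(x):\rho_x\to\rho$, where $\rho_x=\alpha_x\rho\alpha_{-x}$, such that $V_\Gamma(x)=\Gamma(x)U(x)$ is a continuous representation of the translations. We put $s(\Gamma)=\spec V_\Gamma$. For irreducible $\rho$, any two cocycles differ by a factor $e^{iQx}$. An isometry $w:\sigma\to\rho$ {\em projects} $\Gamma$ if $ww^*$ commutes with $V_\Gamma$; then ${}^{w^*}\Gamma$ is the cocycle for $\sigma$ which belongs to $w^*V_\Gamma w$.

Cocycles can be multiplied and conjugated \cite[Lemmas 3.20 and 3.22]{K}. The conjugation $\Gamma\mapsto\Gb$ is induced by the antilinear conjugation $\dagger$ of morphisms and reverses products. For irreducible $\rho$ one has
\begin{equation}\label{eq:r}
 V_{\Gb\otimes\Gamma}(x)\,r=r\,U(x).
\end{equation}
If cocycles $\Gamma,\Gamma'$ for $\tau,\lambda$ are given, we write $V_\tau$, $V_\lambda$ and $V_{\tau\lambda}$ for the translations belonging to $\Gamma$, $\Gamma'$ and $\Gamma\otimes\Gamma'$. For all $x$ and all $a\in\mathcal E$ one has
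\begin{equation}\label{eq:prod}
 V_{\tau\lambda}(x)=\tau(\Gamma'(x))\,V_\tau(x),\qquad
 V_{\tau\lambda}(x)\,\tau(a)\,V_\tau(-x)=\tau\big(\Gamma'(x)\alpha_x(a)\big).
\end{equation}

All these constructions commute with unitary equivalences and with the inclusions of cones. Since $\cX$ is connected, finitely many objects, together with their cocycles and with morphisms between their products, can be transported into any cone without changing any spectrum. We will therefore assume that they lie in $\cC(Y)$ for the cone $Y$ attached to the direction $\vec n$ under discussion.

If $\rho\circ\pi_I$ has positive energy, then $\Gamma_\rho$ denotes the cocycle belonging to the minimal translations, and $s(\rho)=s(\Gamma_\rho)$. Every morphism intertwines the minimal translations of its source and its target. Our result is:

\begin{thm}\label{thm}
Let $\pi_I$ be an irreducible positive energy representation fulfilling {\bf b1} and {\bf b2}, and let $X\in\cX$. Then:
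\begin{itemize}
\item[i.] Every object of $\cC(X)$ has positive energy.
\item[ii.] The minimal cocycles fulfil $\overline{\Gamma_\rho}=\Gamma_{\rb}$ and $\Gamma_{\rho_1}\otimes\Gamma_{\rho_2}=\Gamma_{\rho_1\rho_2}$.
\end{itemize}
If moreover $0\in\spec U$, then:
\begin{itemize}
\item[iii.] $s(\rho_1)+s(\rho_2)\subset s(\sigma)$ whenever $\rho_1,\rho_2$ are irreducible and $\sigma$ is a nonzero subobject of $\rho_1\rho_2$.
\item[iv.] $s(\rho)=s(\rb)$ for every object $\rho$.
\end{itemize}
\end{thm}

\noindent{\bf Remarks:} 1. An infravacuum representation in the sense of \cite[Sec.~2.2]{K} contains vectors of arbitrarily small energy-momentum \cite[Lemmas 2.1 and 2.3]{K}, so all four parts apply to it. If $\spec U=\Vp$, then Part~iii gives $s(\rho)+\Vp\subset s(\rho)$. Hence $s(\rho)=\{p\in\Vp\mid p^2\geq m(\rho)^2\}$ for some $m(\rho)\geq0$, and in the situation of Parts iii and iv
\[
 m(\sigma)\leq m(\rho_1)+m(\rho_2),\qquad m(\rho)=m(\rb).
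\]

\noindent 2. The condition $0\in\spec U$ cannot be dropped. Consider the gauge invariant part of the free complex scalar field of mass $m$ with upright cones, and let $\gamma$ be a compactly localised automorphism of charge $1$. The background $\pi_I=\pi_0\circ\gamma$ inherits {\bf b1} and {\bf b2} from the vacuum $\pi_0$. For $\rho=\gamma^{-1}$, the objects $\rho$, $\rb$ and $\rho^2$ describe the sectors of charge $0$, $2$ and $-1$. If $m>0$, then $0$ lies in $s(\rho)$ but neither in $s(\rb)$ nor in $s(\rho^2)$.

\noindent 3. For $m=0$ the same example has $\spec U=\Vp$, and there is an invariant vector for $\rho$ but none for $\rb$. So Part~iv cannot be sharpened to a unitary equivalence of the translations.

\section{Additivity along Light Rays}\label{sec:light}
We fix $\vec n$ and put $\ell=\ell_+$ and $\cM=\dA_I(W)''$. Then $\dA_I(X_2)''\subset\cM$ and $\dA_I(X_1)''\subset\cM'$, and $\alpha_{a\ell}(\cM)\subset\cM$ for $a\geq0$. The first lemma is standard.

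\begin{lem}\label{lem:factor}
The algebra $\cM$ is a factor, and every nonzero vector with compact energy-momentum support is cyclic and separating for it.
\end{lem}
\pf Let $\mathcal Z$ be the centre of $\cM$. The algebras $\alpha_{a\ell}(\mathcal Z)$, $a\in\R$, commute with each other, so they generate an abelian von Neumann algebra invariant under $\alpha_{a\ell}$. Since $\ell P\geq0$, these automorphisms are inner on that algebra \cite{Bo66}, hence trivial. The same argument applies to $\ell_-$. Thus $\mathcal Z\subset\bigcap_a\alpha_{ae_1}(\cM)\subset\dA_I'=\C 1$.

Let $\Phi\neq0$ have compact support and let $\Psi\perp\dA_I(\pm W)\Phi$. For local $A$, the function $x\mapsto\langle\Psi,\alpha_x(A)\Phi\rangle$ vanishes on an open set and has its spectrum in a translate of $\Vp$. It therefore vanishes identically, and $\Psi=0$ by irreducibility.
\Bix

The next proposition replaces the cluster property. It says that two vectors with small lightlike momentum can be glued along the edge of $W$, provided that a spectator system is added. The spectator is the Araki-Woods factor $\cR$ of type III$_1$, with a cyclic and separating unit vector $\Omega_\cR$; the translations act trivially on it. The proof is given in Appendix~\ref{app:glue}.

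\begin{prop}\label{prop:glue}
Let $\cM$ be a factor and $T(a)=e^{iaH}$ a unitary group with $H\geq0$ and $T(a)\cM T(-a)\subset\cM$ for $a\geq0$. Given $b,\delta>0$, there is some $\kappa>0$ with the following property. If $\Phi_1,\Phi_2$ are cyclic and separating unit vectors with $\|H\Phi_j\|\leq\kappa$, then there exist a unit vector $\xi$ and unitaries $u_1\in\cM\otimes\cR$, $u_2\in(\cM\otimes\cR)'$ such that
\[
 \|\xi-u_j(\Phi_j\otimes\Omega_\cR)\|\leq\delta\quad(j=1,2),\qquad
 \|(T(a)\otimes1)\xi-\xi\|\leq\delta\quad(|a|\leq b).
\]
\end{prop}

We can now add lightlike momenta. No spectrum condition is assumed for the cocycles.

\begin{prop}\label{prop:light}
Let $\Gamma_1,\Gamma_2$ be cocycles for irreducible objects $\rho_1,\rho_2$, and let the nonzero isometry $w:\sigma\to\rho_1\rho_2$ project $\Gamma_1\otimes\Gamma_2$. If $p_j\in s(\Gamma_j)$, then $\ell(p_1+p_2)$ lies in the closure of $\{\ell p\mid p\in s({}^{w^*}(\Gamma_1\otimes\Gamma_2))\}$.
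\end{prop}
\pf Write $V_j$ and $V_{12}$ for the translations belonging to $\Gamma_j$ and $\Gamma_1\otimes\Gamma_2$, and put $\omega_j=\ell p_j$. We will construct approximate eigenvectors of $a\mapsto w^*V_{12}(a\ell)w$. We may assume $\rho_j,\rb_j\in\cC(X_j)$, and we denote by $v_j=d(\rho_j)^{-1/2}\bar r_j$ the isometry $\iota\to\rho_j\rb_j$. Fix $b,\delta>0$ and take $\kappa\leq\delta/b$ as in Prop.~\ref{prop:glue}, with $H=\ell P$. Below, $a$ always ranges over $[-b,b]$.

{\em Step 1: The two charges separately.} By \eqref{eq:inf} there is a unit vector $\Phi$ with compact energy-momentum support and $\|H\Phi\|\leq\kappa$. Choose unit vectors $\Psi_j$ with $\|(V_j(a\ell)-e^{ia\omega_j})\Psi_j\|\leq\delta$. As $\rho_j$ is irreducible, Kadison's transitivity theorem provides unitaries $c_j$, localised in bounded regions $\cO_j$, such that $\|\rho_j(c_j)v_j\Phi-\Psi_j\|\leq\delta$.

Now choose $y_j$ such that $(X_j\cup\cO_j)+y_j+a\ell\subset X_j$ for all $a$, and translate all data with index $j$ by $y_j$. The cocycle equation gives $\alpha_{y_j}(\Gamma_j(x))=\Gamma_j(y_j)^*\Gamma_j(x)\alpha_x(\Gamma_j(y_j))$. So the translation just transports $(\rho_j,\Gamma_j)$ with the unitary $\Gamma_j(y_j)^*$, and the projected cocycle is unchanged if $w$ is transported accordingly. We keep the old names for the translated data and put $\Phi_j=U(y_j)\Phi$. The isometries
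\[
 \psi_j=\rho_j(c_j)v_j,\qquad
 \psi_j(a)=V_j(a\ell)\,\psi_j\,U(-a\ell)=\Gamma_j(a\ell)\,\alpha_{a\ell}(\psi_j)
\]
then belong to $\dA_I(X_j)''$, as do the operators $\Gamma_j(a\ell)$, and
\begin{equation}\label{eq:sep}
 \big\|\big(\psi_j(a)-e^{ia\omega_j}\psi_j\big)\Phi_j\big\|\leq\kappa b+3\delta\leq4\delta .
\end{equation}

{\em Step 2: The two charges together.} By Lemma~\ref{lem:factor} we can apply Prop.~\ref{prop:glue} to $\Phi_1,\Phi_2$. We suppress the factors $\otimes1$. The unitary $u_j$ commutes with $\dA_I(X_j)''$, so \eqref{eq:sep} holds for $\xi$ in place of $\Phi_j$, with the bound $6\delta$. Since $\rho_1$ acts trivially on $\dA_I(X_2)''$, formula \eqref{eq:prod} and locality give
\[
 V_{12}(a\ell)\,\psi_1\psi_2=\psi_1(a)\,\psi_2(a)\,U(a\ell).
\]
The operators with index $1$ commute with those with index $2$, and therefore
\begin{equation}\label{eq:together}
 \big\|\big(V_{12}(a\ell)-e^{ia(\omega_1+\omega_2)}\big)\psi_1\psi_2\,\xi\big\|\leq13\delta .
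\end{equation}

{\em Step 3: The weight of $\sigma$.} For the same reasons, $\psi_1\psi_2=\rho_1\rho_2(c_1c_2)\,v$ with $v=\rho_1(v_2)v_1$. Up to normalisation, $v$ is the product of two standard solutions. It is thus standard and induces the normalised trace on $I(\rho_1\rho_2,\rho_1\rho_2)$, see \cite{LoRo}. As $ww^*$ commutes with the unitary $\rho_1\rho_2(c_1c_2)$, we get
\[
 \|w^*\psi_1\psi_2\,\xi\|^2=\langle\xi,v^*ww^*v\,\xi\rangle=\frac{d(\sigma)}{d(\rho_1)\,d(\rho_2)} .
\]
This number does not depend on $b$ and $\delta$. The estimate \eqref{eq:together} carries over to the vector $w^*\psi_1\psi_2\xi$ and the group $w^*V_{12}(a\ell)w$. Since $b$ and $\delta$ were arbitrary, $\omega_1+\omega_2$ belongs to the spectrum of the generator of this group.
\Bix

\noindent{\em Proof of Theorem~\ref{thm},\,i:}\/ It suffices to consider an irreducible $\rho$ with a cocycle $\Gamma$. We apply Prop.~\ref{prop:light} to $\Gb$, $\Gamma$ and $w=d(\rho)^{-1/2}r$. By \eqref{eq:r} it yields $\ell(\bar p+p)\geq0$ for all $\bar p\in s(\Gb)$ and $p\in s(\Gamma)$. As $\vec n$ is arbitrary, this means
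\begin{equation}\label{eq:post}
 s(\Gb)+s(\Gamma)\subset\Vp ,
\end{equation}
which is the postulate of \cite[Prop.~4.7]{K}. For any $\bar p\in s(\Gb)$, the cocycle $e^{i\bar px}\Gamma(x)$ has its spectrum in $\Vp$.
\Bix

\section{The Minimal Cocycles under Conjugation and Products}\label{sec:min}
The remaining parts of the theorem come from pairs of correlation functions which coincide in a wedge. For matrix elements between background vectors, such pairs occur in \cite{DHR,BuF} and in \cite[Eq.~(4.4)]{K}. We need them also between charged vectors, with one prescribed intermediate sector.

Let $\tau,\tau',\theta$ be irreducible and $\lambda,\mu$ arbitrary objects, each equipped with a cocycle. Products carry the product cocycles. Suppose that we are given
\begin{itemize}
\item[(a)] a morphism $S':\tau\mu\lambda\to\tau'$ which intertwines $V_{\tau\mu\lambda}$ and $V_{\tau'}$;
\item[(b)] a projection $\Pi\in I(\tau\mu,\tau\mu)$ which commutes with $V_{\tau\mu}$ and fulfils $S'\Pi=S'$;
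\item[(c)] an isometry $v$ which spans $I(\theta,\tau\lambda)$, intertwines $V_\theta$ and $V_{\tau\lambda}$, and fulfils $Sv\neq0$, where $S=S'\,\tau(\varepsilon(\lambda,\mu))$.
\end{itemize}
Let $C_+$ be the spectrum of $V_{\tau\lambda}$, and $C_-$ that of $V_{\tau\mu}$ on $\Pi\cH$.

\begin{lem}\label{lem:cross}
Let $p\in\spec V_\tau$, $p'\in\spec V_{\tau'}$, $q\in\spec V_\theta$ and $\kappa>0$. For each $\vec n$ there are bounded continuous functions $f_\pm$ which coincide on $W$ and fulfil
\[
 \spec f_+\subset C_+-p+K_\kappa,\qquad \spec f_-\subset p'-C_-+K_\kappa,\qquad
 \spec f_+\cap(q-p+K_{3\kappa})\neq\emptyset .
\]
\end{lem}
\pf Fix nonzero vectors $\Psi,\Psi'$ whose spectral supports with respect to $V_\tau,V_{\tau'}$ lie in $p+K_\kappa$ and $p'+K_\kappa$. Fix unitaries $t_1:\sigma_1\to\mu$ and $t_2:\sigma_2\to\lambda$ with $\sigma_j\in\cC(X_j)$. For arbitrary local unitaries $c_j$ put $a_j=t_jc_j$ and $a_2(x)=V_\lambda(x)a_2U(-x)$. Then $a_1$ and $a_2(x)$ are morphisms to $\mu$ and $\lambda$ whose sources are localised in $X_1-y_1$ and $X_2-y_2+x$, for suitable $y_j$. These cones are spacelike separated if $x\in W+y_2-y_1$. For such $x$ the naturality of the symmetry gives $\mu(a_2(x))\,a_1=\varepsilon(\lambda,\mu)\,\lambda(a_1)\,a_2(x)$. Hence the functions
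\begin{align*}
 f_+(x)&=\big\langle\Psi',S\,\tau\lambda(a_1)\,\tau(a_2(x))\,\Psi\big\rangle
   =\big\langle\Psi',S\,\tau\lambda(a_1)\,V_{\tau\lambda}(x)\,\tau(a_2)\,V_\tau(-x)\,\Psi\big\rangle,\\
 f_-(x)&=\big\langle\Psi',S'\,\tau\mu(a_2(x))\,\tau(a_1)\,\Psi\big\rangle
   =\big\langle\Psi',V_{\tau'}(x)\,S'\,\tau\mu(a_2)\,\Pi V_{\tau\mu}(-x)\,\tau(a_1)\,\Psi\big\rangle
\end{align*}
coincide on a translate of $W$. The second expressions follow from \eqref{eq:prod}, (a) and (b), and they show the two inclusions for the spectra. A shift of the argument moves the wedge to $W$ and leaves the spectra unchanged.

Suppose that $\spec f_+$ misses $q-p+K_{3\kappa}$ for all choices of $c_1,c_2$. Take a test function $h$ such that $\int dx\,h(x)e^{ikx}$ is supported in $q-p+K_{3\kappa}$ and equals $1$ near $q-p+K_{2\kappa}$, and put $\Xi=\int dx\,h(x)\,\tau(a_2(x))\Psi$. Varying $c_1$, we obtain
\[
 \big\langle\tau\lambda(t_1^*)S^*\Psi',\,A\,\Xi\big\rangle=0\qquad\text{for all }A\in\tau\lambda(\dA_I)''.
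\]
Since $v$ spans $I(\theta,\tau\lambda)$, it is an eigenvector of each element of $\tau\lambda(\dA_I)'$ acting by left multiplication. So we may take $A=vBv^*$ with any $B\in\mathcal B(\cH)$. The vector $v^*\tau\lambda(t_1^*)S^*\Psi'=\theta(t_1^*)(Sv)^*\Psi'$ is nonzero, because $(Sv)^*$ is a nonzero morphism with irreducible source and thus a multiple of an isometry. Therefore $v^*\Xi=0$.

Let $E\neq0$ be the spectral projection of $V_\theta$ for $q+K_\kappa$. The function
\[
 x\mapsto Ev^*\tau(a_2(x))\Psi=V_\theta(x)\,Ev^*\tau(a_2)\,V_\tau(-x)\Psi
\]
has its spectrum in $q-p+K_{2\kappa}$, so its integral against $h$ is its value at $0$. We find $Ev^*\tau(t_2)\tau(c_2)\Psi=0$ for all $c_2$. As $\tau$ is irreducible and $\tau(t_2)$ is unitary, this implies $E=0$, a contradiction.
\Bix

For irreducible $\rho$, the conditions (a)--(c) are met by
\begin{equation}\label{eq:data}
 \tau=\tau'=\iota,\quad \lambda=\theta=\rho,\quad \mu=\rb,\quad S'=r^*,\quad \Pi=v=1,
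\end{equation}
with the cocycles $\Gamma_\rho$ for $\rho$ and $\overline{\Gamma_\rho}$ for $\rb$, cf.\ \eqref{eq:r}. Here $C_+=s(\rho)$ and $C_-=s(\overline{\Gamma_\rho})$.

\medskip
\noindent{\em Proof of Theorem~\ref{thm},\,ii:}\/ Products and conjugates are compatible with direct sums, so all objects may be taken irreducible. Then $\overline{\Gamma_\rho}(x)=e^{iQx}\Gamma_{\rb}(x)$ for some $Q$, and \eqref{eq:post} and \eqref{eq:inf} give $\ell Q\geq0$ for every $\ell=\ell_+$.

Suppose that $\ell Q>0$ for some $\vec n$. By \eqref{eq:inf} there are $p\in\spec U$ and $\kappa>0$ with $2\ell p+4\kappa<\ell Q$. Apply Lemma~\ref{lem:cross} to \eqref{eq:data} with $p'=p$ and any $q$. For fixed $x\in W$, the functions $t\mapsto f_\pm(x+t\ell)$ have their spectra in the disjoint half-lines
\[
 [-\ell p-2\kappa,\infty)\qquad\text{and}\qquad(-\infty,\ \ell p-\ell Q+2\kappa],
\]
respectively. Their difference vanishes for $t\geq0$. Its Fourier transform is thus the boundary value of a holomorphic function, and it vanishes on an interval, so it is zero. The spectra being disjoint, both functions are zero. Hence $f_+$ vanishes on $W$. Its spectrum lies in a translate of $\Vp$, so $f_+=0$, contrary to the lemma. Thus $\ell Q=0$ for all $\vec n$, and $Q=0$.

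For products we follow \cite[Lemma 4.6]{K}, with Prop.~\ref{prop:light} in place of the additivity assumed there. The cocycles $\Gamma_{\rho_1}\otimes\Gamma_{\rho_2}$ and $\Gamma_{\rho_1\rho_2}$ differ by a continuous unitary representation in the finite dimensional algebra $I(\rho_1\rho_2,\rho_1\rho_2)$. Diagonalising it, we obtain a complete family of isometries $w_j:\sigma_j\to\rho_1\rho_2$ with irreducible sources which project $\Gamma_{\rho_1}\otimes\Gamma_{\rho_2}$ onto $e^{iQ_jx}\Gamma_{\sigma_j}(x)$. By Prop.~\ref{prop:light} and \eqref{eq:inf}, $\ell Q_j\leq0$ for all $\vec n$. By the first half of the proof, $w_j^\dagger$ projects $\Gamma_{\rb_2}\otimes\Gamma_{\rb_1}$ onto $e^{-iQ_jx}\Gamma_{\bar\sigma_j}(x)$, whence also $\ell Q_j\geq0$. So all $Q_j$ vanish.
\Bix

\section{The Spectra under Products and Conjugation}\label{sec:spectra}
From now on $0\in\spec U$, and all objects carry their minimal cocycles. By Part~ii these include the product cocycles, so every morphism intertwines the translations. We need two statements on functions which coincide in a wedge; they are proved in Appendix~\ref{app:wedge}. In both of them it is essential that the smallness of $\kappa$ does not depend on the functions.

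\begin{prop}\label{prop:apex}
Let $\delta>0$. For all sufficiently small $\kappa>0$, any bounded continuous functions $f_\pm$ which coincide on $W$ and fulfil $\spec f_+\subset\Vp+K_\kappa$ and $\spec f_-\cap K_\delta=\emptyset$ also fulfil $\spec f_+\cap K_{3\kappa}=\emptyset$.
\end{prop}

\begin{prop}\label{prop:mass}
Let $C\subset\Vp$ be closed and Lorentz invariant, and let $q\in\Vp$ be such that $q^2\neq k^2$ for all $k\in C$. For all sufficiently small $\kappa>0$, any bounded continuous functions $f_\pm$ which coincide on $W$ and fulfil $\spec f_+\subset\Vp+K_\kappa$ and $\spec f_-\subset-C+K_\kappa$ also fulfil $\spec f_+\cap(q+K_{3\kappa})=\emptyset$.
\end{prop}

\noindent{\em Proof of Theorem~\ref{thm},\,iii:}\/ Let $w:\sigma\to\rho_1\rho_2$ be an isometry and $\bar r:\iota\to\rho_1\rb_1$ a standard solution. We use Lemma~\ref{lem:cross} with
\begin{gather*}
 \tau=\rho_1,\quad\lambda=\rb_1,\quad\mu=\tau'=\rho_2,\quad\theta=\iota,\\
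 v=d(\rho_1)^{-1/2}\bar r,\quad \Pi=ww^*,\quad S'=\rho_2(\bar r^*)\,\varepsilon(\rho_1,\rho_2)\,\Pi .
\end{gather*}
Only $Sv\neq0$ needs checking. The naturality of the symmetry gives $\rho_1(\varepsilon(\rb_1,\rho_2))\,\bar r=\varepsilon(\rho_1,\rho_2)^*\rho_2(\bar r)$. Hence $S\bar r=Z^*Z$ with $Z=\Pi\,\varepsilon(\rho_1,\rho_2)^*\rho_2(\bar r)$. By the conjugate equations, $\rho_1\rho_2(r^*)Z=\Pi\,\varepsilon(\rho_1,\rho_2)^*\neq0$, so $Z\neq0$.

We have $C_+\subset\Vp$ and $C_-=s(\sigma)$. Let $p_j\in s(\rho_j)$ and take $p=p_1$, $p'=p_2$ and $q=0$. After multiplication with $e^{ip_1x}$, the functions of the lemma fulfil
\[
 \spec f_+\subset\Vp+K_\kappa,\qquad\spec f_+\cap K_{3\kappa}\neq\emptyset,\qquad
 \spec f_-\subset p_1+p_2-s(\sigma)+K_\kappa .
\]
If $p_1+p_2$ were not in the closed set $s(\sigma)$, then $\spec f_-$ would miss a fixed ball $K_\delta$ for all small $\kappa$. This contradicts Prop.~\ref{prop:apex}.
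\Bix

\noindent{\em Proof of Theorem~\ref{thm},\,iv:}\/ We may assume $\rho$ to be irreducible. Let $q\in s(\rho)$ and apply Lemma~\ref{lem:cross} to \eqref{eq:data} with $p=p'=0$; now $C_-=s(\rb)$. Prop.~\ref{prop:mass} shows that $k^2=q^2$ for some $k\in s(\rb)$. If $q^2>0$, then $q\in s(\rb)$ by Lorentz invariance. If $q^2=0$, then $s(\rb)$ meets the boundary of $\Vp$, and being closed and Lorentz invariant it contains $0$. In this case Part~iii, applied first to $\iota\subset\rho\rb$ and then to $\rb=\iota\rb$, gives $q\in s(\iota)\subset s(\rb)$. Thus $s(\rho)\subset s(\rb)$, and the roles of $\rho$ and $\rb$ can be exchanged.
\Bix

\section{Conclusions and Outlook}\label{sec:concl}
The spectral properties listed for the vacuum in \cite[Prop.~4.2]{K} hold for cone-localised charges in front of every infravacuum fulfilling {\bf b1} and {\bf b2}. In particular a charge and its conjugate have the same minimal mass. The proof makes no comparison with the vacuum representation and needs no information about the cloud at spacelike infinity, apart from duality. The only property of an infravacuum which enters, besides positive energy, is that its spectrum reaches the origin.

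Our arguments do need conjugates, and they need localisation cones which fit into a wedge. They say nothing about charges with infinite statistics or charges localisable only in pairs of opposite cones. Nor do they compare the masses seen in front of two different backgrounds.

\appendix

\section{A Gluing Argument}\label{app:glue}
If $\Omega$ is invariant under half-sided translations with positive generator, then Borchers' theorem \cite{Bo92} says that $\Delta^{it}T(a)\Delta^{-it}=T(e^{-2\pi t}a)$. The modular flow can then be used to lower the lightlike momentum of a vector, as in the proof of the quantum null energy condition by Ceyhan and Faulkner \cite{CF}. We need a version of this for vectors which are only nearly invariant. It is obtained by keeping track of the errors in Florig's proof \cite{Fl} of Borchers' theorem.

\begin{lem}\label{lem:borchers}
Let $\cN$ be a von Neumann algebra with a cyclic and separating unit vector $\Omega$ and modular objects $\Delta,J$. Let $T(a)=e^{iaH}$ fulfil $H\geq0$, $\|H\Omega\|\leq\kappa$ and $T(a)\cN T(-a)\subset\cN$ for $a\geq0$. For all contractions $B\in\cN$, $B'\in\cN'$ and all $b>0$,
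\[
 \limsup_{t\to\infty}\Big|\big\langle\Delta^{-it-1/4}B'\Omega,\ e^{-bH}\Delta^{-it+1/4}B\Omega\big\rangle-\langle B'\Omega,B\Omega\rangle\Big|\leq6\sqrt{\kappa b}\,.
\]
\end{lem}
\pf We may assume $0<\kappa b\leq1/4$. The group $\tilde T(a)=JT(-a)J$ satisfies the same hypotheses as $T$. Fix $a\in(0,b]$ and put, for $0\leq\operatorname{Im}z\leq1/2$,
\[
 f(z)=\big\langle\Delta^{-i\bar z}B'\Omega,\ T(ae^{2\pi z})\,\Delta^{-iz}B\Omega\big\rangle .
\]
Define $\tilde f$ likewise with $\tilde T$. Both functions are continuous, holomorphic in the open strip and bounded by $1$.

For real $t$ put $u=ae^{2\pi t}$, $C=J\Delta^{-it}B'\Delta^{it}J\in\cN$ and $C'=J\Delta^{-it}B\Delta^{it}J\in\cN'$. Then
\[
 f(t+\tfrac i2)=\langle\Omega,\,C\,T(-u)\,C'^*\Omega\rangle,\qquad
 \tilde f(t)=\langle\Omega,\,C'^*\,T(u)\,C\,\Omega\rangle .
\]
The operator $A=T(-u)C'^*T(u)$ lies in $\cN'$, and $\|T(\pm u)\Omega-\Omega\|\leq\kappa u$. So both numbers differ by at most $\kappa u$ from $\langle\Omega,CA\Omega\rangle=\langle\Omega,AC\Omega\rangle$. Exchanging $T$ and $\tilde T$ as well, we get
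\begin{equation}\label{eq:jump}
 |f(t+\tfrac i2)-\tilde f(t)|\leq2\kappa u,\qquad|\tilde f(t+\tfrac i2)-f(t)|\leq2\kappa u .
\end{equation}

Define $F$ on the upper and the lower half-plane by $F(ae^{2\pi z})=f(z)$ and $F(-ae^{2\pi z})=\tilde f(z)$. Then $|F|\leq1$, and by \eqref{eq:jump} the jump $j(u)=F(u+i0)-F(u-i0)$ fulfils $|j(u)|\leq2\kappa|u|$. For non-real $\zeta$ with $|\zeta|<R$, Cauchy's formula on the two half-discs reads
\[
 F(\zeta)=\frac1{2\pi i}\oint_{|z|=R}\frac{F(z)\,dz}{z-\zeta}+\frac1{2\pi i}\int_{-R}^R\frac{j(u)\,du}{u-\zeta}.
\]
With $R=\sqrt{b/\kappa}\geq2b$ this gives $|F(ib)-F(ia)|\leq4b/R+2\kappa R=6\sqrt{\kappa b}$.

Now take $a=be^{-2\pi t}$. Then $F(ib)=f(t+\frac i4)$ is the first scalar product in the assertion, while $F(ia)=\langle\Delta^{-1/4}B'\Omega,e^{-aH}\Delta^{1/4}B\Omega\rangle$ tends to $\langle B'\Omega,B\Omega\rangle$ as $t\to\infty$.
\Bix

\noindent{\em Proof of Prop.~\ref{prop:glue}:}\/ We replace $\cM$, $H$ and $\Phi_j$ by $\cM\otimes\cR$, $H\otimes1$ and $\Phi_j\otimes\Omega_\cR$. The hypotheses are preserved, and $\cM$ is now a $\sigma$-finite factor of type III$_1$, like every tensor product of a $\sigma$-finite factor with $\cR$ \cite{Co}. Let $0<\eta\leq1$.

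By the theorem of Connes and St{\o}rmer \cite{CS} (see \cite{HS} for non-separable preduals), the unitary orbit of a normal state on such a factor is norm dense in the set of normal states. So there is a unitary $v_1\in\cM$ for which the states of $v_1\Phi_1$ and $\Phi_2$ on $\cM$ differ by at most $\eta^2$. A unitary $v_2^*\in\cM'$ moves the cyclic and separating vector $v_1\Phi_1$ into the natural cone of $\Phi_2$. The Powers-St{\o}rmer inequality \cite[Thm.~2.5.31]{BrRo} then gives
\[
 \|v_1\Phi_1-v_2\Phi_2\|\leq\eta .
\]
Nothing is known about the momentum of these vectors; it will be lowered by a modular flow.

We use Connes' $2\times2$ matrix trick. Let $\mathsf e_1,\mathsf e_2$ be the standard basis of $\C^2$ and $E_{jk}$ the matrix units. Put $\cN=\cM\otimes M_2(\C)\otimes1$ and
\[
 \Omega=\sum_{j=1}^2\Phi_j\otimes\mathsf e_j\otimes\mathsf e_j,\qquad
 B=v_1\otimes E_{21}\otimes1,\qquad B'=v_2\otimes1\otimes E_{12},
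\]
and let $H$ act on the first factor. The vector $\Omega$ is cyclic and separating for $\cN$, with $\|\Omega\|^2=2$. The diagonal matrix units of both copies of $M_2(\C)$ commute with $\Delta^{it}$. Hence $\Delta^{-it}B\Delta^{it}$ and $\Delta^{-it}B'\Delta^{it}$ have the same form as $B$ and $B'$, with unitaries $u_1\in\cM$ and $u_2\in\cM'$ depending on $t$. Thus
\[
 \Delta^{-it}B\Omega=u_1\Phi_1\otimes\mathsf e_2\otimes\mathsf e_1,\qquad
 \Delta^{-it}B'\Omega=u_2\Phi_2\otimes\mathsf e_2\otimes\mathsf e_1 ,
\]
and $\xi=u_1\Phi_1$ fulfils $\|\xi-u_2\Phi_2\|\leq\eta$ for every $t$.

The vectors $B\Omega$, $\Delta^{1/2}B\Omega$, $B'\Omega$ and $\Delta^{-1/2}B'\Omega$ have norm $1$, so $\|\Delta^{-1/4}B'\Omega\|\leq1$. Therefore
\[
 \|\Delta^{1/4}B\Omega\|\geq|\langle B'\Omega,B\Omega\rangle|\geq1-\eta^2/2 .
\]
It follows that $\|(\Delta^{1/4}-1)B\Omega\|^2\leq\|(\Delta^{1/2}-1)B\Omega\|^2\leq2\eta^2$. Lemma~\ref{lem:borchers}, applied to $\Omega/\sqrt2$, gives $\|e^{-bH}\Delta^{-it+1/4}B\Omega\|\geq1-\eta^2-12\sqrt{\kappa b}$ for large $t$. For such $t$ we obtain
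\[
 \|e^{-bH}\xi\|\geq1-\gamma,\qquad\gamma=3\eta+12\sqrt{\kappa b}\,.
\]
Finally, $|e^{iah}-1|^2\leq\min(4,b^2h^2)\leq5(1-e^{-2bh})$ for $h\geq0$ and $|a|\leq b$. So $\|T(a)\xi-\xi\|^2\leq10\gamma$, and it remains to choose $\eta$ and $\kappa$ small.
\Bix

\section{On Functions Which Coincide in a Wedge Region}\label{app:wedge}
We prove Props.~\ref{prop:apex} and \ref{prop:mass}. The idea is to apply high powers of a Fourier multiplier which suppresses $f_-$, leaves a part of $f_+$ nearly untouched, and shifts the region of coincidence only moderately.

Let $f$ be bounded and continuous, and let the smooth function $M$ decrease rapidly with all its derivatives on $\spec f+K_\kappa$. Choose a smooth function $\chi$ with bounded derivatives which equals $1$ near $\spec f$ and is supported in $\spec f+K_\kappa$. Then
\[
 M[f](x)=\langle\hat f,\chi Me^{ikx}\rangle
\]
does not depend on $\chi$ and is the convolution of $f$ with a test function. The $L^1$-norm of this test function is bounded by a multiple of the Sobolev norm of $\chi M$ of order $N=s+1$. By the Leibniz rule, a bound $|M|\leq L$ on $\spec f+K_\kappa$ therefore implies
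\begin{equation}\label{eq:power}
 \|M^n[f]\|_\infty\leq c\,n^NL^n\qquad(n\geq1)
\end{equation}
with $c$ independent of $n$.

\begin{lem}\label{lem:select}
There is a universal constant $\vartheta\in(0,1)$ with the following property. Let $f_\pm$ be bounded and continuous with $\spec f_+\subset\Vp+K_\kappa$. Let $D>0$ and $0<L_-\leq L_+$, and let $M$ be a real smooth function such that
\begin{itemize}
\item on $\spec f_\pm+K_\kappa$, it decreases rapidly with all derivatives and fulfils $|M|\leq L_\pm$;
\item $M^n[f_+]=M^n[f_-]$ on $W+nDe_1$ for all $n\geq1$.
\end{itemize}
Then $\spec f_+$ contains no point $k$ with $|M(k)|\,e^{-2D(k_0+3\kappa)}>L_-^\vartheta L_+^{1-\vartheta}$.
\end{lem}
\pf Let $\chi$ be the cutoff for $f_+$. On its support, $k+3\kappa e_0\in\Vp$. Hence
\[
 g_n(z)=\big\langle\hat f_+,\ \chi M^ne^{i(k+3\kappa e_0)z}\big\rangle
\]
is continuous and polynomially bounded on $\R^{1+s}+i\Vp$ and holomorphic in the interior. By \eqref{eq:power} and the Phragm\'en-Lindel\"of principle, $|g_n|\leq c\,n^NL_+^n$ on this tube. On $W+nDe_1$ we have $|g_n|=|M^n[f_-]|\leq c\,n^NL_-^n$.

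Fix $x\in\R^{1+s}$ and consider the complexified boost orbit
\[
 z_n(\zeta)=x+nD\,(\zeta\ell_+-\zeta^{-1}\ell_-).
\]
It maps the upper half-plane into the open tube, and $z_n(i)=x+2inDe_0$. Since $e_1=\frac12(\ell_+-\ell_-)$, it maps the interval $[\frac23,\frac32]$ into $W+nDe_1$ when $n$ is large. Let $\vartheta$ be the harmonic measure of this interval at the point $i$, and put $L=L_-^\vartheta L_+^{1-\vartheta}$ and $\tilde M(k)=M(k)e^{-2D(k_0+3\kappa)}$. The two-constants theorem gives
\begin{equation}\label{eq:moments}
 \big|\langle\hat f_+,\chi\tilde M^ne^{ikx}\rangle\big|=|g_n(z_n(i))|\leq c\,n^NL^n\qquad\text{for large }n .
\end{equation}

The function $\tilde M$ is real, and it decreases rapidly with all derivatives on the support of $\chi$. So
\[
 \nu_x(\phi)=\big\langle\hat f_+,\ \chi\tilde M\,(\phi\circ\tilde M)\,e^{ikx}\big\rangle,\qquad\phi\in C^\infty(\R),
\]
is a compactly supported distribution on $\R$. Its moments obey \eqref{eq:moments}, so its Fourier transform has exponential type at most $L$. By the Paley-Wiener theorem, $\nu_x$ is supported in $[-L,L]$. As this holds for all $x$, we get $\tilde M\,(\phi\circ\tilde M)\hat f_+=0$ whenever $\phi$ vanishes near $[-L,L]$. This is the assertion.
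\Bix

\noindent{\em Proof of Prop.~\ref{prop:apex}:}\/ Let $g\geq0$ be an even test function with integral $1$ and support in $K_{1/2}$, and put $M(k)=\int dx\,g(x)e^{-ikx}$. Then $M$ is real, $|M|\leq L_+=1$, and $L_-=\sup_{|k|\geq\delta/2}|M(k)|<1$. The multiplier $M^n$ acts by convolution with a function supported in $K_{n/2}$, and $ne_1+K_{n/2}\subset W$. So Lemma~\ref{lem:select} applies with $D=1$ if $\kappa\leq\delta/2$. For small $\kappa$ one has $M(k)e^{-2(k_0+3\kappa)}>L_-^\vartheta$ on $K_{3\kappa}$.
\Bix

For the second proposition, the multiplier has to separate different masses. We obtain it from the wave equation method used in \cite{DHR} and \cite[App.~D]{K}. There the spectrum must lie in the double cone $\Vp\cup-\Vp$, since the multiplier grows exponentially outside it. On a uniform neighbourhood of the double cone, however, it grows only like $e^{c\sqrt{|k|}}$, and this can be compensated by a test function of small support.

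\medskip
\noindent{\em Proof of Prop.~\ref{prop:mass}:}\/ {\em Step 1: The multiplier.} Choose $D>0$ so small that $e^{-2Dq_0}\geq\frac34$ and $\cos(qx)\geq\frac34$ for $x\in K_{D/2}$. Let $g\geq0$ be an even test function of Gevrey order $\frac54$ with integral $1$ and support in $K_{D/2}$. Then $G(k)=\int dx\,g(x)e^{-ikx}$ is real, $|G|\leq1$ and $G(q)\geq\frac34$, and all derivatives of $G$ are $O(e^{-|k|^{2/3}})$.

Choose $\eta\in(0,\frac14)$ with $2\eta^\vartheta<\frac14$. The set of masses $\{\sqrt{k^2}\mid k\in C\}$ is closed by Lorentz invariance, and it does not contain $\sqrt{q^2}$. Take an even test function $\phi$ on $\R$ with values in $[0,\frac34]$ which vanishes on this set and equals $\frac34$ at $\sqrt{q^2}$. Approximating its Fourier transform in $L^1$, we find a real even test function $h$ of compact support such that the entire function
\[
 \Lambda(u)=\int dt\,h(t)\cos(t\sqrt u)
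\]
fulfils $|\Lambda(m^2)-\phi(m)|\leq\eta$ for all real $m$. Put $M(k)=G(k)\Lambda(k^2)$. This function is real, and
\[
 |M|\leq1\ \text{ on }\Vp,\qquad|M|\leq\eta\ \text{ on }-C,\qquad M(q)e^{-2Dq_0}\geq\tfrac9{32}>\tfrac14 .
\]

On the set $\Sigma=(\Vp\cup-\Vp)+K_1$ one has $k^2\geq-c(1+|k|)$. There, all derivatives of $\cos(t\sqrt{k^2})$ with respect to $t$ and $k$ are $O(e^{c'\sqrt{|k|}})$, locally uniformly in $t$. So $M$ decreases rapidly on $\Sigma$ with all derivatives, and in particular it is uniformly continuous there. For all small $\kappa\leq\frac12$ we therefore have
\begin{gather*}
 |M|\leq2\ \text{ on }\Vp+K_{2\kappa},\qquad|M|\leq2\eta\ \text{ on }-C+K_{2\kappa},\\
 M(k)e^{-2D(k_0+3\kappa)}>\tfrac14\ \text{ on }q+K_{3\kappa}.
\end{gather*}
With $L_+=2$ and $L_-=2\eta$ we have $L_-^\vartheta L_+^{1-\vartheta}=2\eta^\vartheta<\frac14$. The assertion thus follows from Lemma~\ref{lem:select}, once we know that $M^n[f]$ vanishes on $W_n=W+nDe_1$, where $f=f_+-f_-$.

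{\em Step 2: The region of coincidence.} By the above bounds,
\[
 F(x,t)=\big(G^n\cos(t\sqrt{k^2})\big)[f](x)
\]
is a smooth function on $\R^{1+s}\times\R$. It solves the wave equation $(\Box_x-\partial_t^2)F=0$, in which $t$ is an additional space coordinate. Moreover $\partial_tF(\cdot,0)=0$, and $F(\cdot,0)=g^{*n}*f$ vanishes on $W_n$. By Holmgren's theorem, $F$ vanishes near $W_n\times\{0\}$. By Asgeirsson's lemma, a solution which vanishes near a timelike segment vanishes in the double cone spanned by it; see \cite[Thms.~8.6.5 and 8.6.8]{Ho} for these two facts. Neither of them requires a growth condition.

Let $x\in W_n$ and $t\in\R$. For small $\beta>0$ and any $R>0$, the timelike segment from $x-R\ell_--\beta\ell_+$ to $x+R\ell_++\beta\ell_-$ lies in $W_n$. Its double cone contains $(x,t)$ as soon as $4R\beta>t^2$. So $F=0$ on $W_n\times\R$. Since $h$ is even, $\Lambda(u)^n=\int dt\,h^{*n}(t)\cos(t\sqrt u)$. Therefore $M^n[f]=\int dt\,h^{*n}(t)F(\cdot,t)$ vanishes on $W_n$.
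\Bix

\end{document}
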